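\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\Kbar}{\overline K}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Periods of subvarieties of $(\bP^1)^n$]{Periods of subvarieties of $(\bP^1)^n$ are bounded by the ground field alone}
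\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a $p$-adic field. We show that the period of any geometrically irreducible periodic $K$-subvariety of $(\bP^1)^n$, under a split endomorphism of good reduction, divides an explicit integer which depends only on $K$. This integer is optimal for $\Q_p$ and for all its cyclotomic extensions. Over number fields, for subvarieties on which no coordinate is constant, we obtain a bound which depends only on the degree of the field; over $\Q$, the period divides $12$.
\end{abstract}

\maketitle

\section{Introduction}

The uniform boundedness conjecture of Morton and Silverman \cite{MorSil} predicts that the period of a rational point under an endomorphism of $\bP^n$ is bounded in terms of $n$, the degree of the map and the degree of the number field. For a rational function of good reduction over a $p$-adic field, there is a bound in which the degree of the map plays no role \cite{MorSil, Zieve}. We prove that the same holds for periodic subvarieties of $(\bP^1)^n$, and that $n$ plays no role either.

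Let $K$ be a field of characteristic $0$. A \emph{split endomorphism} of $(\bP^1)^n$ over $K$ is a map
$$\Phi(x_1,\dots,x_n)=(f_1(x_1),\dots,f_n(x_n)),$$
where the $f_i\in K(x)$ are nonconstant. By a \emph{$K$-subvariety} we always mean a closed, geometrically irreducible subvariety $Y$ defined over $K$. It is \emph{periodic} if $\Phi^m(Y)=Y$ for some $m\ge1$, and the least such $m$ is its \emph{period}.

Suppose that $K$ is a finite extension of $\Q_p$ and that each $f_i$ has good reduction. Bell, Ghioca and Tucker \cite[Theorem~1.1]{BGT} proved that if $Y$ has a nonsingular $K$-point, then its period is bounded by a constant depending on $n$, on the degrees of the $f_i$, and on the residue field and ramification index of $K$. Our first result removes the hypothesis on $Y$, removes the dependence on $n$ and on the degrees, and identifies the best constant.

\begin{theorem}
\label{thm:local}
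Let $K$ be a finite extension of $\Q_p$ with ring of integers $\fo_K$, ramification index $e$ and residue field of size $q$. Let $a$ be the number of integers $k\ge1$ satisfying $p^{k-1}(p-1)\le 2e$ if $p$ is odd, or $2^{k-1}\le e$ if $p=2$, and put
$$N(K):=p^a\,(q-1)\cdot\lcm(1,2,\dots,q+1).$$
\begin{enumerate}
\item[(i)] Let $n\ge1$ and let $f_1,\dots,f_n\in K(x)$ have good reduction. Then the period of every periodic $K$-subvariety of $(\bP^1)^n$ under $\Phi=(f_1,\dots,f_n)$ divides $N(K)$.
\item[(ii)] Every divisor of $N(K)/p^a$ occurs as such a period. If $\PGL_2(\fo_K)$ has an element of order $p^a$, then every divisor of $N(K)$ occurs. This is the case when $2e<p-1$, and also when $K$ is generated over $\Q_p$ by a root of unity (in particular, when $K$ is unramified).
\end{enumerate}
\end{theorem}

So the periods over $\Q_2$ are exactly the divisors of $12$, those over $\Q_3$ are the divisors of $72$, and for $p\ge5$ those over $\Q_p$ are the divisors of $(p-1)\lcm(1,\dots,p+1)$.

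Good reduction is needed only to control constant coordinates and Latt\`es maps. We call $Y$ \emph{nondegenerate} if no coordinate is constant on it. We call an integer $w\ge1$ \emph{admissible} for $K$ if $\zeta_w+\zeta_w^{-1}\in K$, where $\zeta_w$ is a primitive $w$-th root of unity, and we put
$$M(K):=\lcm\left\{\ell^k(\ell-1)\colon \ell\text{ prime},\ k\ge1,\ \ell^k\text{ admissible}\right\}.$$
In general this is a supernatural number. It is divisible by $12$, it is finite for $p$-adic fields and for finitely generated fields, and $M(\Q)=12$.

\begin{theorem}
\label{thm:any}
Let $K$ be any field of characteristic $0$, and let $\Phi=(f_1,\dots,f_n)$ be a split endomorphism over $K$ such that no $f_i$ is a Latt\`es map. Then the period of every nondegenerate periodic $K$-subvariety divides $M(K)$. Every positive integer dividing $M(K)$ occurs as such a period.
\end{theorem}

Over number fields we need no hypothesis at all on the maps.

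\begin{theorem}
\label{thm:global}
For each $D\ge1$ there is an integer $C(D)\ge 1$ with the following property. Let $K$ be a number field of degree at most $D$, let $n\ge1$, and let $\Phi$ be any split endomorphism of $(\bP^1)^n$ over $K$. Then the period of every nondegenerate periodic $K$-subvariety divides $C(D)$. One may take $C(1)=12$, and every divisor of $12$ occurs over $\Q$.
\end{theorem}

Every periodic subvariety is the product of a periodic point and a nondegenerate periodic subvariety. Hence the Morton--Silverman conjecture for $\bP^1$ implies that the periods of all periodic $K$-subvarieties are bounded in terms of $[K:\Q]$ and $\max_i\deg f_i$, independently of $n$. Theorem~\ref{thm:global} also controls the arithmetic progressions in the dynamical Mordell--Lang problem.

\begin{corollary}
\label{cor:return}
Let $K$ and $\Phi$ be as in Theorem~\ref{thm:global}, let $\alpha\in(\bP^1)^n(K)$ have no preperiodic coordinate, and let $V\subset(\bP^1)^n_{\Kbar}$ be Zariski closed. If $\Phi^j(\alpha)\in V$ for all $j$ in an infinite arithmetic progression $s+t\bN$, then $\Phi^j(\alpha)\in V$ for all large $j\equiv s\pmod{C(D)}$.
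\end{corollary}

The earlier bounds for split maps depend on the maps, at least through their degrees. Ghioca and Nguyen \cite{GN} bounded the periods of nondegenerate subvarieties for non-special complex polynomials in terms of $n$ and the degrees. For non-special complex rational functions, Pakovich \cite{Pak-periods} recently obtained an ineffective bound depending on $f_1,\dots,f_n$, using a theorem of Beaumont \cite{Beaumont}. Since $M(\bC)$ is infinite, Theorem~\ref{thm:any} does not imply these two results. In the setting of Corollary~\ref{cor:return}, Zhang \cite{Zhang} gives a bound in terms of $[K:\Q]$ and of the degrees and heights of the $f_i$. For other ambient varieties, there are $p$-adic bounds for \'etale maps \cite{BGT-IMRN} and bounds involving the degree of the subvariety \cite{Hutz}. For the ramified fields not covered by the second assertion of Theorem~\ref{thm:local}(ii), we determine the optimal constant only up to a power of $p$; our exponent $a$ is the one obtained by Zieve \cite{Zieve} for points of $\bP^1$.

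As in \cite{BGT}, we use the structure theory of Medvedev and Scanlon \cite{MS} to treat each type of rational function separately, and we lift special maps to algebraic groups. We do not parametrize orbits $p$-adically. Instead, we show that the position of $Y$ in its orbit is recorded by a Galois invariant element of finite order in a suitable group. For non-special maps this group comes from a finite subgroup of $\PGL_2(\Kbar)$, which we construct from Pakovich's finiteness theorems \cite{Pak-fin}. The construction is a Galois equivariant counterpart of the orbifold covers in \cite{Pak-inv} and of the finite groups in \cite{Pak-comm}, and it borrows the notion of core from difference algebra \cite{Cohn}.

Section~\ref{sec:useful} contains a reduction step and three arithmetic lemmas. In Section~\ref{sec:curves} we treat curves which are periodic under non-special maps, and in Section~\ref{sec:special} we treat all other maps. In Section~\ref{sec:proof} we combine these results and construct the examples which prove optimality.

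\section{Useful results}
\label{sec:useful}

We write $G_K=\Gal(\Kbar/K)$, and $\chi$ is the cyclotomic character. Geometric results quoted over $\bC$ are used over $\Kbar$ by the Lefschetz principle. An integer $w$ is admissible if and only if $\chi(\sigma)\equiv\pm1\pmod w$ for each $\sigma\in G_K$. So divisors of admissible integers are admissible, admissible integers divide $M(K)$, and for an element $Q$ of finite order in an abelian group we have:
\begin{equation}
\label{eq:adm}
\text{if $\chi(\sigma)Q=\pm Q$ for each $\sigma\in G_K$, then $Q$ has admissible order.}
\end{equation}

Nonconstant rational functions come in four \emph{types}. Those of degree $1$ are \emph{linear}. One of degree $d\ge2$ is \emph{toric} if it is conjugate over $\Kbar$ to $x^{\pm d}$ or to $\pm C_d$, where $C_d(x+x^{-1})=x^d+x^{-d}$. Toric maps and \emph{Latt\`es} maps are called special, and the remaining maps are \emph{non-special}. The type is unchanged by iteration. Moreover, if $f\circ X=X\circ R$ with $X$ nonconstant, then $f$ and $R$ have the same type. (See \cite[Corollary~4.3]{Milnor} and \cite[Section~2]{Pak-fin}; among special maps, Latt\`es maps are those whose Julia set is the whole sphere.)

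For $I\subset\{1,\dots,n\}$, let $Y_I$ be the projection of $Y$ to the coordinates in $I$. We call $Y$ \emph{indecomposable} if there is no partition into nonempty sets $I$ and $J$ with $Y=Y_I\times Y_J$. Every periodic $K$-subvariety is a product of indecomposable periodic $K$-subvarieties, and its period is the least common multiple of theirs. The next lemma is a form of the Medvedev--Scanlon classification.

\begin{lemma}
\label{lem:indec}
Let $n\ge2$ and let $Y$ be periodic and indecomposable. Then $Y$ is nondegenerate, and the $f_i$ all have the same degree and the same type. If they are non-special, then $Y$ is a curve.
\end{lemma}

\begin{proof}
Nondegeneracy is clear. Let $m$ be the period. Indecomposability means that the matroid of algebraic dependence of $x_1,\dots,x_n\in\Kbar(Y)$ is connected, so any two indices lie in a minimal dependent set $I$. Then $Y_I$ is a hypersurface which dominates any $|I|-1$ of the coordinates. The degree of $\Phi^m$ on $Y_I$ equals $\prod_{j\in I\setminus\{i\}}(\deg f_j)^m$ for each $i\in I$. Hence all the $f_i$ have the same degree $d$, and we may assume $d\ge2$.

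Suppose $|I|\ge3$. Periodic points are Zariski dense in $Y_I$ by \cite[Theorem~5.1]{Fakhruddin}. By \cite[Theorem~2.2]{GNY}, such a hypersurface can contain a dense set of preperiodic points only if the $f_i$ with $i\in I$ are all toric or all Latt\`es. Suppose $|I|=2$. The normalization of $Y_I$ has a self-map of degree $d^m$ which is semiconjugate to both maps $f_i^m$. If its genus is $1$ they are both Latt\`es, and if its genus is $0$ they have the same type. Finally, if the $f_i$ are non-special, then $|I|=2$ always, so any two coordinates are dependent and $Y$ is a curve.
\end{proof}

For integers $b$ and $k\ge1$, put $s_k(b):=1+b^2+\dots+b^{2(k-1)}$. Note that $s_k(b)$ divides $s_{k'}(b)$ when $k\mid k'$.

\begin{lemma}
\label{lem:cyclic}
Let $Q$ be an element of an abelian group such that $s_k(b)Q=0$ for some $k\ge1$. Assume that $Q$ has odd admissible order or, more generally, that $Q=2Q'$ with $Q'$ of admissible order. Then $s_k(b)Q=0$ for some $k$ with $2k\mid M(K)$.
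\end{lemma}

\begin{proof}
Let $2k$ be the least common multiple of $2$ and of the numbers $\ell^j(\ell-1)$, where $\ell^j>1$ runs over the prime powers exactly dividing the order of $Q'$. Let $\ell$ divide the order of $Q$. The hypothesis forces $\ell\nmid b$. If $b^2\equiv1\pmod\ell$, then $v_\ell(s_k(b))\ge v_\ell(k)$, which suffices because $kQ=0$. Otherwise $s_k(b)=(b^{2k}-1)/(b^2-1)$ is divisible by $\ell^j$.
\end{proof}

Let $M'(K)$ be the least common multiple of $M(K)$ and of the numbers $2(\ell-1)$, for admissible primes $\ell$. Thus $M'(K)\mid 2M(K)$ and $M'(\Q)=12$.

\begin{lemma}
\label{lem:divides}
Let $K$ be as in Theorem~\ref{thm:local}. Then $N(K)$ is divisible by $qp^a$, by $2j$ for each $1\le j\le q+1$, and by $M'(K)$. In particular, $12\mid N(K)$.
\end{lemma}

\begin{proof}
The first assertion is clear, and the second holds because $p^a(q-1)$ is even. Let $\ell^k$ be admissible. If $\ell\ne p$, then $q\equiv\pm1\pmod{\ell^k}$, so $\ell^k\le q+1$. If $\ell=p$, then comparing ramification indices gives $p^{k-1}(p-1)\le2e$, so $k\le a+1$ and $p^k\mid qp^a$. In both cases $\ell-1\le q$.
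\end{proof}

The last lemma is needed only for Latt\`es maps.

\begin{lemma}
\label{lem:units}
Let $\cO$ be a commutative $\Z_\ell$-algebra which is free of rank $1$ or $2$, let $J$ be an ideal of index $\ell^s$, and let $\omega\in\cO$. Let $P$ be an element of an $\cO$-module which is periodic, of period $k$, under multiplication by $\omega$.
\begin{enumerate}
\item[(a)] If $JP=0$, then each prime power dividing $k$ divides $\ell^{s-1}$ or $q'-1$, where $q'\in\{\ell,\ell^2\}$ is the size of a residue field of $\cO/J$.
\item[(b)] If $\ell=3$, $\cO$ is local with residue field $\F_3$, and $3JP=0$, then $k\mid 2\cdot3^{\max(1,s)}$.
\item[(c)] If $\ell=2$ and $2JP=0$, then $k\mid 3\cdot2^{\max(2,s-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\cO=\Z_\ell\times\Z_\ell$, we treat each factor separately. So we may assume that $\cO$ is local, with maximal ideal $\fm$, and that $P\ne0$. Then $\omega$ is a unit, $\fm^2\subset\ell\cO$ and $\fm^s\subset J$. Part (a) follows since $(\cO/J)^*$ has order $(q'-1)\ell^s/q'$.

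In (b), $u:=\omega^2$ lies in $1+\fm$, and so $u^{3^j}\in1+3^j\fm$ for $j\ge1$. For $j=\max(1,s)$ we have $3^j\fm\subset3J$.

In (c), write $u:=\omega^3=1+x$ with $x\in\fm$, and $x^2=2y$. Then
$$u^4=1+4\left(x+x^3+y(3+y)\right).$$
We have $y(3+y)\in\fm$. This is clear if the residue field is $\F_2$, and otherwise $\fm=2\cO$ and $y\in\fm$. Hence $u^{2^j}\in1+2^j\fm$ for $j\ge2$. Take $j=\max(2,s-1)$; we are done if $2^{j-1}\fm\subset J$. If not, the group $\fm/J$ has order $2^{s-1}\le2^j$ and is not killed by $2^{j-1}$, so $j=s-1$ and $\fm/J$ is cyclic. In this case $2\notin J$, hence $2\notin2\fm+J$, and therefore $2$ generates $\fm/J$. So $u=b+x'$, with $b$ an odd integer and $x'\in J$. Since $x'^2\in2\cO$, we get $u^4\equiv b^4\pmod{2J}$. Finally, $b^{2^j}-1$ is divisible by $2^{j+2}=2^{s+1}\in2J$.
\end{proof}

\section{The case of curves}
\label{sec:curves}

We use two results of Pakovich \cite[Theorems~1.1 and~1.2]{Pak-fin}. Let $R$ be a non-special rational function.
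\begin{enumerate}
\item[(P1)] If $f$ and $X$ are nonconstant rational functions with $f\circ X=X\circ R$, then $X=X'\circ R^s$ for some $s\ge0$, where $\deg X'$ is bounded in terms of $\deg R$ only.
\item[(P2)] There is a finite set of rational functions $X'$ such that each nonconstant rational function commuting with $R$ has the form $X'\circ R^s$, with $s\ge0$.
\end{enumerate}
The constants implicit in these statements will not enter our bound.

\begin{theorem}
\label{thm:curve}
Let $K$ be a field of characteristic $0$, let $f_1,\dots,f_n\in K(x)$ be non-special, and let $Y$ be a nondegenerate periodic $K$-subvariety of dimension $1$. Then the period of $Y$ divides $M(K)$.
\end{theorem}

\begin{proof}
Let $m$ be the period, and let $d$ be the common degree of the $f_i$. Let $\Omega$ be an algebraic closure of $\Kbar(Y)$. We extend the endomorphism $(\Phi^m)^*$ of $\Kbar(Y)$ to a $\Kbar$-automorphism $\tau$ of $\Omega$; thus $\tau(x_i)=f_i^m(x_i)$. For a subfield $U$ with $\tau U\subset U$, we put $U^\infty:=\bigcup_{j\ge0}\tau^{-j}U$. Let $L_i:=\Kbar(x_i)^\infty$. The rule
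$$\phi_i(\tau^{-j}x_i):=f_i(\tau^{-j}x_i)\qquad(j\ge0)$$
defines a $\Kbar$-endomorphism of $L_i$ with $\phi_i^m=\tau|_{L_i}$, so $\phi_i$ is an automorphism.

\textbf{Step (i).} We show that among the finite extensions $U\subset\Omega$ of $L_i$ with $\tau U=U$, there is a largest one. This class is closed under composita, so it suffices to bound $[U:L_i]$.

Write $U=L_i(u)$. For large $j$, the field $U_0:=\Kbar(\tau^{-j}x_i,u)$ contains $\tau(u)$. Then $\tau U_0\subset U_0$ and $U_0^\infty=U$. The curve with function field $U_0$ has a self-map of degree $d^m$ which is semiconjugate to $f_i^m$. Since $f_i^m$ is not Latt\`es, the curve has genus $0$. So $U_0=\Kbar(t)$, $\tau(t)=R(t)$ and $x_i=X(t)$, where $f_i^m\circ X=X\circ R$; in particular $R$ is non-special. By (P1), $x_i=X'(t')$ with $t'=\tau^s(t)$ and with $\deg X'$ bounded in terms of $d^m$. Every element of $U=\Kbar(t')^\infty$ has degree at most $\deg X'$ over $L_i$, which gives the desired bound.

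Call the largest extension $L$. For each $i$, the field $\Kbar(Y)^\infty$ is $\tau$-invariant and has degree at most $[\Kbar(Y):\Kbar(x_i)]$ over $L_i$. So $L$ is the largest $\tau$-invariant finite extension of $\Kbar(Y)^\infty$, and it does not depend on $i$. We write $L=\Kbar(t)^\infty$, with $\tau(t)=R(t)$ as above.

\textbf{Step (ii).} The Galois closure of $L/L_i$ is $\tau$-invariant, so $L/L_i$ is Galois. Let $\Gamma_i$ be its Galois group.

Suppose that an automorphism $\rho$ of the field $\Omega$ satisfies $\rho L_i=L_i$ and commutes with $\tau$ on $L_i$. Then $\rho^{-1}\tau\rho$ agrees with $\tau$ on $L_i$, so it preserves $L$. Thus $\rho L$ is $\tau$-invariant, and $\rho L=L$ by maximality. We apply this remark twice.

First, $\phi_i$ extends to an automorphism of $L$, which we again call $\phi_i$. It normalizes $\Gamma_i$, and $\tau|_L\in\phi_i^m\Gamma_i$. Second, since $Y$ is geometrically irreducible and defined over $K$, we have $\Kbar(Y)^\infty=\Kbar\otimes_KK(Y)^\infty$. Each $\sigma\in G_K$ acts on this field through the first factor. This action preserves $L_i$ and commutes there with $\phi_i$, because $f_i\in K(x)$. So it extends to $L$. In other words, $\Delta:=\Aut(L/K(Y)^\infty)$ surjects onto $G_K$. Each $\delta\in\Delta$ normalizes $\Gamma_i$ and satisfies $\delta\phi_i\delta^{-1}\in\phi_i\Gamma_i$.

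\textbf{Step (iii).} Let $\cG$ be the group of automorphisms of $L$ generated by all the $\Gamma_i$ and $\phi_i$. It contains $\tau$ and is normalized by $\Delta$. Conjugation by $\tau$ permutes each of the finite sets $\Gamma_i$ and $\phi_i\Gamma_i$, so some power $\tau^c$ with $c\ge1$ is central in $\cG$. It follows that an element of $\cG$ is determined by its value at $t$.

For $\gamma\in\cG$ and $j$ large, we have $\tau^{cj}\gamma(t)=X(t)$, where $X$ is a rational function commuting with $R^c$. By (P2) applied to $R^c$, the subgroup $\langle\tau^c\rangle$ has finite index in $\cG$. The formula $\deg\gamma:=\deg X/d^{mcj}$ defines a homomorphism $\cG\lra\Q_{>0}$ with $\deg\tau=d^m$. Its kernel $G$ is therefore finite, and it is the set of all torsion elements of $\cG$. In particular, $G$ contains each $\Gamma_i$ and is normalized by $\Delta$. Moreover $\deg\phi_i=d$, so all the $\phi_i$ lie in one coset of $G$.

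\textbf{Step (iv).} Let $U$ be the field generated over $\Kbar$ by the elements $\delta\gamma\phi_1^j(t)$, for $\delta\in\Delta$, $\gamma\in G$ and $0\le j<m$. These are finite in number, because $L$ is algebraic over $K(Y)^\infty$. The field $U$ is mapped into itself by $\Delta$, by $G$ and by $\phi_1$; for the last assertion we use $\phi_1^m\in G\tau$ and $\tau(t)=R(t)$. Since $U$ lies in some $\Kbar(\tau^{-j}t)$, L\"uroth's theorem gives $U=\Kbar(z)$.

We pass from $U$ to the corresponding projective line, which reverses the order of composition. Then $G$ becomes a finite subgroup of $\PGL_2(\Kbar)$, each $\phi_i$ becomes a rational function $g_i$, and the following hold.
\begin{enumerate}
\item[(a)] We have $g_i\in Gg_1$, and $g_i\gamma=\alpha_i(\gamma)g_i$ for all $\gamma\in G$, where $\alpha_i$ is an automorphism of $G$ preserving $\Gamma_i$.
\item[(b)] For each $\sigma\in G_K$ there is $\mu\in\PGL_2(\Kbar)$ such that the bijection $\delta=\mu\circ\sigma$ of $\bP^1(\Kbar)$ normalizes $G$ and each $\Gamma_i$, and satisfies $\delta g_i\delta^{-1}\in\Gamma_ig_i$.
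\end{enumerate}
Note that if $\gamma\in G$ has multipliers $\zeta^{\pm1}$, then $\delta\gamma\delta^{-1}$ has multipliers $\sigma(\zeta)^{\pm1}$.

It is enough to find an integer $N\mid M(K)$ such that
\begin{equation}
\label{eq:goal}
\Gamma_1g_1^N\cap\dots\cap\Gamma_ng_n^N\ne\emptyset.
\end{equation}
Indeed, \eqref{eq:goal} gives an element of $\bigcap_i\phi_i^N\Gamma_i$. This is a $\Kbar$-automorphism of $L$ which sends $x_i$ to $f_i^N(x_i)$ for every $i$, and so $\Phi^N(Y)=Y$.

\textbf{Step (v).} We prove \eqref{eq:goal} for each finite subgroup of $\PGL_2(\Kbar)$.

\textbf{Case 1.} $G$ is isomorphic to $(\Z/2\Z)^2$, $A_4$ or $S_4$.

We view $G$ as a normal subgroup of $S_4$. Then $\alpha_1$ is conjugation by some $s\in S_4$. Writing $g_i=\gamma g_1$, we get
$$g_i^{12}=\gamma\,\alpha_1(\gamma)\cdots\alpha_1^{11}(\gamma)\,g_1^{12}=(\gamma s)^{12}s^{-12}g_1^{12}=g_1^{12}.$$
So we may take $N=12$.

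\textbf{Case 2.} $G$ is isomorphic to $A_5$.

We identify $\Aut(G)$ with $S_5\supset G$. It suffices to have $\alpha_i^N\in\Gamma_i$ for all $i$. For then each $\Gamma_ig_i^N$ contains a map commuting with $G$, and $Gg_1^N$ contains at most one such map, since $G$ has trivial center. If $5$ is admissible, we take $N=60$.

Otherwise some $\delta$ changes the multipliers of the elements of order $5$, and hence acts on $G$ as an odd permutation. We claim that $N=12$ works. We have $\alpha_i^{12}=1$ unless $\alpha_i$ is a $5$-cycle. In that case $\Gamma_i\ne1$, since otherwise (b) would give an odd permutation commuting with $\alpha_i$. The subgroup $\Gamma_i\langle\alpha_i\rangle$ of $A_5$ is cyclic of order $5$, dihedral of order $10$, or $A_5$ itself. Each nontrivial normal subgroup of such a group contains all its elements of order $5$, so $\alpha_i\in\Gamma_i$.

\textbf{Case 3.} $G$ is cyclic of order $r$, or dihedral of order $2r\ge6$.

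We choose $z$ so that $G$ is the group $C=\mu_r$ of rotations $z\mapsto\zeta z$, or is generated by $C$ and $z\mapsto1/z$. We write roots of unity additively. The subgroup $C$ is characteristic in $G$. Each $\delta$ acts on it as $\pm\chi(\sigma)$, and $\alpha_i$ acts on it as an integer $b_i=\pm b$, where $b=b_1$ is prime to $r$ and the sign is $+$ exactly when $g_i\in Cg_1$. Put $C_i:=\Gamma_i\cap C$. Since $\Aut(C)$ is abelian, the element of $\Gamma_i$ occurring in (b) centralizes $C$. Hence
\begin{equation}
\label{eq:rot}
\delta g_i\delta^{-1}\in C_ig_i.
\end{equation}

We have $g_i^2=Q_i\circ g_1^2$ for some $Q_i\in C$, and then $g_i^{2k}=(s_k(b)Q_i)\circ g_1^{2k}$. Cosets in a cyclic group have a common element as soon as they meet pairwise. So fix $i$ and $j$, and let $Q$ be the class of $Q_i-Q_j$ in $C/(C_i+C_j)$. It suffices to find $k$ with $s_k(b)Q=0$ and $2k\mid M(K)$.

We check the hypotheses of Lemma~\ref{lem:cyclic}. Since $b$ is prime to $r$, some $s_k(b)$ kills $Q$. By \eqref{eq:rot}, every $\delta$ fixes $Q$, so $Q$ has admissible order by \eqref{eq:adm}. This is enough if $r$ is odd, so assume that $r$ is even; then $b$ is odd. If $G$ is cyclic, write $g_i=\gamma g_j$. The class of $\gamma$ modulo $C_i+C_j$ is again fixed by every $\delta$, and we take for $Q'$ the class of $\frac{1+b_j}2\gamma$.

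If $G$ is dihedral, let $T=\mu_{2r}$ be the set of fixed points of its reflections. For $y\in T$, the reflection fixing $y$ acts on $T$ by $x\mapsto2y-x$. Its image under $\alpha_i$ is a reflection fixing $g_i(y)$. Hence $g_i(T)\subset T$, and $g_i(2y-x)=2g_i(y)-g_i(x)$ for all $x,y\in T$. As $T$ is cyclic, $g_i$ is an affine map on $T$, and we may choose $b$ so that its linear part is $b_i$. Each $\delta$ preserves $T$ and $\{0,\infty\}$, so it is affine on $T$ with linear part $\delta^0=\pm\chi(\sigma)$. Define
$$u_i(x):=\frac{1+b_i}2\,\bigl(g_i(x)-x\bigr)\qquad(x\in T).$$
Then $2u_i(x)=g_i^2(x)-x$, and the linear part $(b^2-1)/2$ of $u_i$ does not depend on $i$. So $u_i-u_j$ is a constant, whose class $Q'$ in $T/(C_i+C_j)$ satisfies $2Q'=Q$. By \eqref{eq:rot}, $u_i(\delta x)\equiv\delta^0u_i(x)\pmod{C_i}$. Thus $\delta^0Q'=Q'$, and $Q'$ has admissible order by \eqref{eq:adm}.
\end{proof}

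\section{The case of linear and special maps}
\label{sec:special}

\begin{theorem}
\label{thm:linear}
If each $f_i$ is linear, then the period of every periodic $K$-subvariety divides $M(K)$.
\end{theorem}

\begin{proof}
Let $\lambda_i^{\pm1}$ be the multipliers of $f_i$ at its fixed points, and let $W\subset\Kbar^*$ be the group generated by the $\lambda_i$. Let $H$ be the Zariski closure of $\langle\Phi\rangle$ in $\PGL_2^n$. It is the product of a connected unipotent group and a diagonalizable group with character group $W$. The stabilizer of a periodic subvariety contains the identity component $H^0$, so the period divides $[H:H^0]=|W_{\rm tors}|$.

Since $\lambda_i+\lambda_i^{-1}\in K$, there are characters $\epsilon_i:G_K\lra\{\pm1\}$ with $\sigma(\lambda_i)=\lambda_i^{\epsilon_i(\sigma)}$. So a generator of the cyclic group $W_{\rm tors}$ can be written as a product $\prod_\epsilon u_\epsilon$ over distinct characters $\epsilon$, where $\sigma(u_\epsilon)=u_\epsilon^{\epsilon(\sigma)}$. The images of the $u_\epsilon$ in $\Kbar^*\otimes\Q$ lie in distinct eigenspaces and have sum $0$. Hence each $u_\epsilon$ is a root of unity, and its order is admissible by \eqref{eq:adm}.
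\end{proof}

In the rest of this section, $n\ge2$, $Y$ is an indecomposable periodic $K$-subvariety, and the $f_i$ are special of degree $d$.

By \cite[Sections~3 and~4]{Milnor}, over $\Kbar$ there are a group $S_i$, equal to $\bG_m$ or to an elliptic curve, a finite group $\Gamma_i$ of group automorphisms of $S_i$, a quotient map $\theta_i:S_i\lra S_i/\Gamma_i\subset\bP^1$, and an affine map $\psi_i(z)=\omega_iz+t_i$ commuting with $\Gamma_i$, such that $f_i\theta_i=\theta_i\psi_i$. The cover $\theta_i$ is determined by $f_i$, up to an isomorphism of curves over $\bP^1$. We write all groups additively, and we denote the products over $i$ by $S$, $\Gamma$, $\theta$, $\Psi$ and $\omega$. We identify $\End(S_i)$ with a subring of $\Kbar$ through its action on $\Lie S_i$.

The irreducible components of $\theta^{-1}(Y)$ dominate $Y$ and are permuted transitively by $\Gamma$. Let $Z$ be one of them. Since $\Psi$ commutes with $\Gamma$, the variety $Z$ is periodic under $\Psi$, and the period of $Y$ divides that of $Z$.

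\begin{lemma}
\label{lem:coset}
The variety $Z$ is a coset of a connected subgroup $B\subset S$. The subgroup $B$ is not a product along any nontrivial partition of the coordinates, and every diagonal matrix preserving $\Lie B\subset\bigoplus_i\Lie S_i$ is scalar.
\end{lemma}

\begin{proof}
The first assertion is standard; we recall the argument. Let $B'$ be the stabilizer of $Z$ under translations, and let $B$ be its identity component. If $\Psi^k(Z)=Z$, then $\omega^k(B)=B$. By projecting to suitable coordinates, we see that $\Psi^k|_Z$ has degree $d^{k\dim Z}$ and $\omega^k|_B$ has degree $d^{k\dim B}$. A general fiber of $\Psi^k|_Z$ is a coset of $B'\cap\ker\omega^k$. Hence $d^{k\dim Z}\le[B':B]\,d^{k\dim B}$ for infinitely many $k$, so $\dim Z=\dim B$.

A product decomposition of $B$ would give one of $Y$. A diagonal matrix preserving $\Lie B$ splits $\Lie B$, and hence $B$, along its eigenspaces.
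\end{proof}

By the uniqueness of $\theta_i$, each $\sigma\in G_K$ has a \emph{lift} to $S_i$, that is, a $\sigma$-semilinear automorphism $\delta_i$ of the curve $S_i$ with $\theta_i\delta_i=\sigma\theta_i$ (this is also used in \cite[Lemma~6.2]{Pak-grand}). We write $\delta_i(z)=\delta_i^0(z)+\delta_i(0)$, with $\delta_i^0$ additive. A lift normalizes $\Gamma_i$, and $\delta_i\psi_i\delta_i^{-1}$ lies over $f_i$. Therefore
\begin{equation}
\label{eq:lift}
\delta_i(0)\in S_i^{\Gamma_i}\quad\text{and}\quad\delta_i\psi_i\delta_i^{-1}\in\Gamma_i\psi_i.
\end{equation}
Let $\Delta$ be the profinite group of all tuples $\delta=(\delta_i)$ of lifts of a common $\sigma$ such that $\delta(Z)=Z$. Because $Y$ is defined over $K$, the map $\Delta\lra G_K$ is surjective. The linear part $\delta^0$ of each $\delta\in\Delta$ preserves $B$. Let $P\in S/B$ be the point corresponding to $Z$.

\begin{theorem}
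\label{thm:toric}
If the $f_i$ are toric, then the period of $Y$ divides $M(K)$.
\end{theorem}

\begin{proof}
Here $\omega_i=\pm d$, $\Gamma_i\subset\{\pm1\}$ and $\delta_i^0=\pm\sigma$. Comparing linear parts in \eqref{eq:lift}, we see that each $\delta\in\Delta$ commutes with $\Psi$. Subtori of $\bG_m^n$ are defined over $\Q$, so Lemma~\ref{lem:coset} shows that the sign in $\delta_i^0=\pm\sigma$ does not depend on $i$. By \eqref{eq:adm}, a torsion point of $S/B$ which is fixed by every $\delta^0$ has admissible order.

The linear part of $\Psi^2$ is the scalar $d^2$, so $\Psi^2$ acts on $S/B$. Put $Q:=\Psi^2(P)-P$. Then $\Psi^{2k}(P)-P=s_k(d)Q$. So $Q$ is killed by some $s_k(d)$, and it is fixed by every $\delta^0$. If $d$ is even, then $Q$ has odd order. If $d$ is odd, consider the affine map $u(z):=\frac{1+\omega}2(\Psi(z)-z)$ on $S$. Its linear part is the scalar $(d^2-1)/2$, so it acts on $S/B$. It satisfies $2u(z)=\Psi^2(z)-z$ and $u\delta=\delta^0u$. Thus $Q':=u(P)$ is fixed by every $\delta^0$, and $2Q'=Q$. In both cases Lemma~\ref{lem:cyclic} applies.
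\end{proof}

From now on the $f_i$ are Latt\`es maps, and $K$ is a number field or a finite extension of $\Q_p$. The set $S_i^{\Gamma_i}$ has at most $4$ points and is mapped into itself by $\psi_i$. So we may take as the origin of $S_i$ a point of this set which is fixed by $\psi_i^{12}$.

\begin{lemma}
\label{lem:section}
The map $\Delta\lra G_K$ has a continuous homomorphic section.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:coset}, its kernel is a group $\mu_w$ of scalars. Hence $\delta\mapsto\delta_1^0$ is injective. Since lifts exist, $j(S_1)\in K$. Choosing a model of $S_1$ over $K$, we embed $\Delta$ in $\mu_W\rtimes G_K$, where $\mu_W=\Aut(S_1)$. Then $\Delta$ is the preimage of the graph of a continuous cocycle $G_K\lra\mu_W/\mu_w\cong\mu_{W/w}$. By Kummer theory, this cocycle is $\sigma\mapsto\sigma(\beta^w)/\beta^w$ for some $\beta$ with $\beta^W\in K^*$. The cocycle $\sigma\mapsto\sigma(\beta)/\beta$ gives the section.
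\end{proof}

We fix such a section. Its linear parts define models over $K$ of the elliptic curves $S_i$, for which $B$ is defined over $K$. Let $E$ be the model of $S_1$, and let $A:=S/B$. An abelian subvariety splits along the isotypic factors of $S$ over $K$. So, by Lemma~\ref{lem:coset}, each $S_i$ is $K$-isogenous to $E$, and $A$ is $K$-isogenous to a power of $E$.

The rings $\End(S_i)$ are orders in a single field $F\subset\Kbar$, which is $\Q$ or imaginary quadratic. Since a power of $\omega$ preserves $B$, the ratios $\omega_i/\omega_j$ are roots of unity in $F$. Hence $\Psi^{12}$ is multiplication by the scalar $\eta:=\omega_i^{12}$. The point $P\in A(\Kbar)$ is periodic under $\eta$, so it is torsion. By \eqref{eq:lift}, each $\sigma(P)-P$ lies in the image of $\prod_iS_i^{\Gamma_i}$. The group $S_i^{\Gamma_i}$ is killed by $3$ if $|\Gamma_i|=3$, and by $2$ otherwise. Therefore
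\begin{equation}
\label{eq:rational}
6P\in A(K),\quad\text{and}\quad 2P\in A(K)\text{ unless }F=\Q(\sqrt{-3}).
\end{equation}

\begin{lemma}
\label{lem:notin}
If $F\not\subset K$, then the period of $Y$ divides $M'(K)$.
\end{lemma}

\begin{proof}
Let $\sigma\in G_K$ be nontrivial on $F$. It anticommutes with the purely imaginary elements of $F$, so it has trace $0$ on each Tate module $T_\ell E$. Thus $\sigma^2=-\chi(\sigma)$ on $T_\ell E$, and hence on $A_{\rm tors}$. If $w$ is the order of $6P$, it follows that $\chi(\sigma)\equiv-1\pmod w$. These $\sigma$ generate $G_K$, so $w$ is admissible.

For such $\sigma$, \eqref{eq:lift} gives $\overline{\omega_i}=\gamma_i\omega_i$ with $\gamma_i\in\Gamma_i$, that is, $\gamma_i\omega_i^2=d$. So multiplication by $d^6$ on $S$ lies over $\Phi^{12}$, and $d^{12}=\eta^2$. In particular, the order of $P$ is prime to $d$. This order divides $6w$, and the exponent of $(\Z/6w\Z)^*$ divides $M'(K)/2$. Hence $d^{M'(K)/2}P=P$, and the result follows since $12\mid M'(K)$.
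\end{proof}

Assume now that $F\subset K$, and let $\ell$ be a prime. The ring $\cO_\ell:=\bigl(\bigcap_i\End(S_i)\bigr)\otimes\Z_\ell$ acts on $A[\ell^\infty]$, commuting with $G_K$. It equals $\End(S_i)\otimes\Z_\ell$ for an index $i$ at which the $\ell$-part of the conductor is largest. Let $k_\ell$ be the period of the $\ell$-primary component $P_\ell$ of $P$ under the corresponding $\omega_i\in\cO_\ell$. Since $\omega_i^{12}=\eta$,
\begin{equation}
\label{eq:lcm}
\text{the period of $Y$ divides }\lcm(12,k_2,k_3,k_5,\dots).
\end{equation}
Let $J_\ell\subset\cO_\ell$ be the annihilator of the finite group $A(K)[\ell^\infty]$, and put $h_\ell:=[\cO_\ell:J_\ell]$. By \eqref{eq:rational}, Lemma~\ref{lem:units} bounds $k_\ell$ in terms of $h_\ell$: part (c) applies if $\ell=2$, part (b) applies if $\ell=3$ and $F=\Q(\sqrt{-3})$, and part (a) applies otherwise. The next lemma removes the dependence on $\dim A$.

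\begin{lemma}
\label{lem:katz}
There is an elliptic curve $E'$, isogenous to $E$ over $K$, such that $E'(K)$ has a subgroup of order $h_\ell$.
\end{lemma}

\begin{proof}
It suffices to find $G_K$-stable lattices $T\subset T'$ in $T_\ell E\otimes\Q$ such that $T'/T$ has order $h_\ell$ and trivial Galois action; we then take for $E'$ the curve with Tate module $T$.

Suppose $F=\Q$. Each $\sigma$ satisfies on $T_\ell A$ its characteristic polynomial on $T_\ell E$. So $\det(1-\sigma\mid T_\ell E)$ kills $A(K)[\ell^\infty]$, and is therefore divisible by $h_\ell$. The lattices are then provided by a theorem of Katz \cite[Theorem~1]{Katz}: if a compact subgroup of ${\rm GL}_2(\Q_\ell)$ satisfies $\det(1-g)\equiv0\pmod{\ell^s}$ for all its elements $g$, then it acts trivially on a quotient of order $\ell^s$ of two stable lattices.

Suppose $F\ne\Q$. For $i$ as above, $T':=T_\ell S_i$ is free of rank $1$ over $\cO_\ell$. The group $G_K$ acts on it, and also on $T_\ell A$, through a character $\rho:G_K\lra\cO_\ell^*$. Hence $\rho\equiv1\pmod{J_\ell}$, and we take $T:=J_\ell T'$.
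\end{proof}

\begin{theorem}
\label{thm:lattes-local}
Let $K$ be a finite extension of $\Q_p$. If the $f_i$ are Latt\`es maps of good reduction, then the period of $Y$ divides $N(K)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:divides} and~\ref{lem:notin}, we may assume $F\subset K$. Let $\kappa$ be the residue field of $K$.

\textbf{Step (i).} We determine the reduction of $E$. On the Berkovich line over $\bC_p$, good reduction means that the Gauss point $\xi$ is totally invariant under $f_1$, and then no other point of type II is totally invariant (see \cite[Chapter~10]{BR}). The finite set $\Sigma:=\theta_1^{-1}(\xi)$ satisfies $\psi_1^{-1}(\Sigma)=\Sigma$. So $\psi_1$ is bijective on $\Sigma$, and the translations by $\ker\omega_1$ fix $\Sigma$ pointwise. If $E$ were a Tate curve over $\bC_p$, then $\omega_1$ would be an integer with $|\omega_1|\ge2$. One of these translations would rotate the circle onto which $E^{\rm an}$ retracts, and would have no fixed point. Hence $E$ has potentially good reduction $\overline E$.

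Let $\xi_E$ be the point of $E^{\rm an}$ given by the generic point of $\overline E$. It is fixed by $\Gamma_1$ and totally invariant under $\psi_1$, so $\theta_1(\xi_E)=\xi$. Thus $\theta_1$ reduces to a nonconstant map $\overline E\lra\bP^1_{\overline\kappa}$ of degree at most $|\Gamma_1|$. Since $\Gamma_1$ acts faithfully on $\overline E$, this map is the quotient by $\Gamma_1$. A lift of an element of the inertia group reduces to an automorphism of $\overline E$ over $\bP^1_{\overline\kappa}$, hence to an element of $\Gamma_1$. So inertia acts on the prime-to-$p$ torsion of $E$ through a subgroup of $\Gamma_1$, of order $\nu\in\{1,2,3,4,6\}$.

Let $L$ be the fixed field of the kernel of this action and of one lift of Frobenius. Then $L/K$ is totally ramified of degree $\nu$. By \cite[Theorems~1 and~2]{ST}, each curve $E'$ which is $K$-isogenous to $E$ has good reduction $\overline{E'}$ over $L$. Moreover, inertia acts on $\overline{E'}$, compatibly with reduction, through a cyclic group of automorphisms of order $\nu$.

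\textbf{Step (ii).} We claim that
\begin{equation}
\label{eq:h}
h_\ell\le2(q+1)\ \text{ if }\ell\ne p,\qquad h_p\mid qp^a\ \text{ if }p\ne2,\qquad h_p\mid 2qp^a\ \text{ if }p=2.
\end{equation}
Let $H\subset E'(K)$ be a subgroup of order $h_\ell$, as in Lemma~\ref{lem:katz}. Hasse's bound gives $|\overline{E'}(\kappa)|\le(\sqrt q+1)^2$, which is less than both $2(q+1)$ and $3q$. This settles the case $\ell\ne p$, since reduction is then injective on $H$.

Let $\ell=p$, and let $H_1\subset H$ be the kernel of reduction over $L$, of order $p^b$. If $b\ge1$, then
\begin{equation}
\label{eq:formal}
p^{b-1}(p-1)\le\nu e.
\end{equation}
To see this, let $H_2\subset H_1$ have index $p$. On formal groups, the isogeny $E'\lra E'/H_2$ is given by a power series over $\fo_L$ vanishing on $H_2$. So it sends a point of $H_1\setminus H_2$ to a point of order $p$ whose valuation in $L$ is at least $|H_2|$. But a point of order $p$ has valuation at most $\nu e/(p-1)$, by \cite[Theorem~IV.6.1]{AEC}.

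If $\nu=1$, then $b\le a$, and $|H/H_1|$ is a power of $p$ less than $3q$. This gives \eqref{eq:h}.

Suppose $\nu>1$ and $H\ne H_1$. Then $\overline{E'}$ is ordinary, and $H/H_1$ is killed by $1-\zeta$, where $\zeta$ is an automorphism of order $\nu$. Since $\deg(1-\zeta)\le4$, we have $p\le3$. In these characteristics an ordinary curve has only the automorphisms $\pm1$. So $\nu=p=|H/H_1|=2$. Then $b\le a+1$ and $|H|\le2^{a+2}\le2qp^a$.

Suppose $\nu>1$ and $H=H_1$. If $p$ is odd, then $\nu\le2p$, and \eqref{eq:formal} gives $b\le a+1$. If $p=2$, then $\nu\le2q$, because $\nu=6$ forces $\zeta_3\in F\subset K$ and so $q\ge4$. Since $e<2^a$, \eqref{eq:formal} gives $2^b<4q\cdot2^a$. This proves \eqref{eq:h}.

\textbf{Step (iii).} By \eqref{eq:lcm}, it remains to check that each $k_\ell$ divides $N(K)$. We use \eqref{eq:h} and Lemmas~\ref{lem:divides} and~\ref{lem:units}. If $h_\ell=1$, then $k_\ell\mid12$, so assume $h_\ell>1$. Then $h_\ell/\ell$ divides $N(K)$, since it is at most $q+1$ or divides $qp^a$. For $\ell=2$ this suffices, because $k_2\mid\lcm(12,h_2/2)$.

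If $\ell=3$ and $F=\Q(\sqrt{-3})$, then $k_3\mid2h_3$. Here $h_3\mid N(K)$: for $p=3$ this follows from \eqref{eq:h}, and for $p\ne3$ we have $3\mid q-1$ and $h_3/3\le q+1$.

In the remaining cases $\ell$ is odd, and we must show that $q'-1\mid N(K)$, where $q'\le h_\ell$ is $\ell$ or $\ell^2$. If $\ell\ne p$, then $q'-1$ is even and less than $2(q+1)$. If $\ell=p$, it divides $(p-1)(p+1)$, which divides $(q-1)\lcm(1,\dots,q+1)$.
\end{proof}

\begin{theorem}
\label{thm:lattes-global}
Let $K$ be a number field. If the $f_i$ are Latt\`es maps, then the period of $Y$ is bounded in terms of $[K:\Q]$. If $K=\Q$, it divides $12$.
\end{theorem}

\begin{proof}
An admissible $w$ satisfies $\varphi(w)\le2[K:\Q]$, so $M'(K)$ is bounded in terms of $[K:\Q]$. By Lemma~\ref{lem:notin}, we may assume $F\subset K$. By Lemma~\ref{lem:katz} and Merel's bound for the torsion of elliptic curves \cite{Merel}, all the $h_\ell$ are bounded in terms of $[K:\Q]$. The first assertion now follows from \eqref{eq:lcm} and Lemma~\ref{lem:units}.

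Let $K=\Q$, so that $F=\Q$ and $\cO_\ell=\Z_\ell$. By Mazur's theorem \cite{Mazur}, $h_2\le16$, $h_3\le9$, $h_5\le5$, $h_7\le7$, and $h_\ell=1$ for $\ell>7$. Lemma~\ref{lem:units} gives $k_\ell\mid12$ for all $\ell$, provided that $h_2\ne16$.

Suppose $h_2=16$. Then some $E'$ isogenous to $E$ has $H:=E'(\Q)_{\rm tors}\cong\Z/2\Z\times\Z/8\Z$. By \cite{Ono}, such a curve has an equation
$$y^2=x(x+\alpha^4)(x+\beta^4),$$
where $(\alpha,\beta,\gamma)=(2uv,u^2-v^2,u^2+v^2)$ is a primitive Pythagorean triple. The group $H$ contains $(-\alpha^4,0)$. It also contains a point with
$$x=\alpha\beta(\alpha+\gamma)(\beta+\gamma),\qquad x+\beta^4=\beta\gamma(\alpha+\beta)(\alpha+\gamma),$$
which has order $8$ since its double has $x=\alpha^2\beta^2$. Note that $\alpha+\gamma=(u+v)^2$ and $\beta+\gamma=2u^2$. So the $2$-descent map $(x,y)\mapsto(x,x+\beta^4)$ sends these two points to the pairs of square classes
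$$(-1,\ \beta^2-\alpha^2)\quad\text{and}\quad(2\alpha\beta,\ \beta\gamma(\alpha+\beta)).$$

We claim that these four classes are independent in $\Q^*/\Q^{*2}$. The integers $2\alpha$, $\beta$, $\gamma$, $\alpha+\beta$ and $|\alpha-\beta|$ are pairwise coprime. A relation would therefore force one of the following: $|\beta^2-\alpha^2|$ is a square; $\beta$ and $\gamma$ are squares; or $2\alpha$ and one of $\beta,\gamma$ are squares. In the first case $|\beta^4-\alpha^4|$ is a square. In the second, $u^4-v^4$ is a square. In the third, $u$, $v$ and one of $u^2\pm v^2$ are squares. Each case contradicts Fermat's theorem that the equations $X^4\pm Y^4=Z^2$ have no solution in positive integers.

Let $T:=T_2E'$, and let $T'\supset T$ be the lattice with $T'/T=H$. Each $\sigma-1$ lies in $\Hom(T',T)$. Its reduction modulo $2$ is the image of $\sigma$ under the Kummer map $G_\Q\lra\Hom(H/2H,E'[2])$, which is surjective by our claim. By Nakayama's lemma, the elements $\sigma-1$ span $\Hom(T',T)$, and this module contains multiplication by $8$. So $8$ is a $\Z_2$-linear combination of the elements $\sigma-1$ on $T_2E\otimes\Q$, and hence also on $T_2A$. Thus $8\in J_2$, contradicting $h_2=16$.
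\end{proof}

\section{Proof of our main results}
\label{sec:proof}

In each of the three theorems, the set of periods which occur is closed under least common multiples (take products) and under passing to divisors (take iterates). For the upper bounds, we may assume that $Y$ is indecomposable. If $n=1$, then $Y$ is $\bP^1$ or a point. If $n\ge2$, then Lemma~\ref{lem:indec} applies.

\begin{proof}[Proof of Theorem~\ref{thm:any}.]
The upper bound follows from Theorems~\ref{thm:curve}, \ref{thm:linear} and~\ref{thm:toric}.

For the converse, let $w=\ell^k>1$ be admissible. Let $T$ be $\bG_m$ if $\zeta_w\in K$, and the norm one torus of the quadratic extension $K(\zeta_w)/K$ otherwise. The smooth compactification of $T$ is $\bP^1_K$, and $T(K)$ has points $R$ and $R'$ of orders $w$ and $\ell$. The diagonal of $\bP^1\times\bP^1$ has period $w$ under $(x,y)\mapsto(x,y+R)$. If $b\ge2$ is a primitive root modulo $\ell$, then the graph of translation by $R'$ has period $\ell-1$ under multiplication by $b$ on $T\times T$.
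\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}.]
Since $M(K)$ is bounded in terms of $D$, Theorems~\ref{thm:any} and~\ref{thm:lattes-global} bound the period of an indecomposable nondegenerate $Y$ by some $c(D)$. We take $C(D):=\lcm(1,\dots,c(D))$. The assertions for $\Q$ follow from the same two theorems, because $M(\Q)=12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}.]
(i) Suppose first that $Y$ is a point of $\bP^1(K)$ and $\deg f_1\ge2$. By the theorems of Morton--Silverman and Zieve (see \cite[Theorems~2.21 and~2.28]{ADS}), its period has the form $mrp^j$, where $m\le q+1$, $r\mid q-1$ and $0\le j\le a$. This divides $N(K)$. All other cases follow from Theorems~\ref{thm:curve}, \ref{thm:linear}, \ref{thm:toric} and~\ref{thm:lattes-local}, since $M(K)\mid N(K)$ by Lemma~\ref{lem:divides}.

(ii) Let $h\in\PGL_2(\fo_K)$ have finite order $s$ and fix the residue class of $0$, and let $1\le m\le q+1$. We construct a rational function of good reduction with a $K$-point of period $ms$.

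Let $T_0\subset\bP^1_{\fo_K}$ be the closure of an $h$-orbit of $s$ rational points in that residue class. Choose $\gamma_1,\dots,\gamma_m\in\PGL_2(\fo_K)$ such that the points $\gamma_j(0)$ have distinct reductions, and let $T$ be the disjoint union of the schemes $\gamma_j(T_0)$. Define $u:T\lra T$ to be $\gamma_{j+1}\gamma_j^{-1}$ on $\gamma_j(T_0)$ for $j<m$, and $\gamma_1h\gamma_m^{-1}$ on $\gamma_m(T_0)$. It permutes the $ms$ points of $T(K)$ cyclically. Since $T$ is the spectrum of a product of local rings, $u=[u_0:u_1]$ for functions $u_0$, $u_1$ on $T$ with no common zero.

Let $W$ be a binary quadratic form over $\fo_K$ with irreducible reduction; it vanishes nowhere on $T$. A form of large degree can be prescribed arbitrarily on $T$ and at finitely many given closed points outside $T$. So for large $j$, the section $u_0W^j$ lifts to a form $U_0$ of degree $2j$ with nonzero reduction. For large $j'$, the section $u_1W^{j+j'}$ lifts to a form $U_1$ which is nonzero at the finitely many closed points outside $T$ where $WU_0$ vanishes. Then $[W^{j'}U_0:U_1]$ has good reduction and extends $u$, as desired.

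Taking $h(x)=\zeta_{q-1}x$, we obtain the periods $m(q-1)$, whose least common multiple is $N(K)/p^a$. An element of order $p^a$ in $\PGL_2(\fo_K)$ fixes one of the $q+1$ residue classes. So if such an element exists, we also obtain the period $qp^a$, and hence $N(K)$.

If $2e<p-1$, then $a=0$. Suppose that $K$ is generated by a root of unity whose order has $p$-part $p^k$. If $k\ge1$, then $a=k$ and we use $x\mapsto\zeta_{p^k}x$. If $k=0$ and $p\ge5$, then $a=0$. If $k=0$ and $p\le3$, then $a=1$, and we use $x\mapsto-x$ or $x\mapsto1/(1-x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:return}.]
Write $C=C(D)$. Among the infinite progressions $s'+t'\bN$ contained in $s+tC\bN$, choose one for which the Zariski closure $Y$ of $\{\Phi^j(\alpha)\colon j\in s'+t'\bN\}$ is minimal. By minimality $\Phi^{t'}(Y)=Y$, so an iterate of $\Phi^{t'}$ fixes each geometric component of $Y$. By minimality again, $Y$ is geometrically irreducible. It is defined over $K$, and it is nondegenerate because no coordinate of $\alpha$ is preperiodic. Theorem~\ref{thm:global} gives $\Phi^C(Y)=Y$. Hence $\Phi^{s'+Cj}(\alpha)\in Y\subset V$ for all $j\ge0$.
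\end{proof}

\begin{remark}
The remaining hypotheses in Theorems~\ref{thm:local} and~\ref{thm:any} cannot be dropped. Let $\ell\ne p$ be an odd prime, and let $b\ge2$ be a primitive root modulo $\ell$.

The union of the $\Q_p$-conjugates of the line $y=\zeta_\ell x$ is irreducible over $\Q_p$. Its period under $(x^b,y^b)$ is the index of $\langle p\rangle$ in $\F_\ell^*$, which is unbounded by Chebotarev's theorem. So geometric irreducibility is needed.

The Tate curve over $\Q_p$ with parameter $p^\ell$ has a rational point $R$ of order $\ell$. Let $f$ be the Latt\`es map induced by multiplication by $b$. The curve $\{(x(z),x(z+R))\}$, of the kind considered in \cite{Pak-periods}, has period $(\ell-1)/2$ under $(f,f)$. So Latt\`es maps must be excluded from Theorem~\ref{thm:any}, and Theorem~\ref{thm:local} requires good reduction even for nondegenerate curves.
\end{remark}

\begin{thebibliography}{99}

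\bibitem{BR} M.~Baker and R.~Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Math. Surveys Monogr. 159, Amer. Math. Soc., 2010.

\bibitem{Beaumont} A.~Beaumont, \emph{On the centralizers of endomorphisms of the projective line}, arXiv:2512.13523.

\bibitem{BGT-IMRN} J.~P.~Bell, D.~Ghioca and T.~J.~Tucker, \emph{Applications of $p$-adic analysis for bounding periods of subvarieties under \'etale maps}, Int. Math. Res. Not. (2015), 3576--3597.

\bibitem{BGT} J.~P.~Bell, D.~Ghioca and T.~J.~Tucker, \emph{Bounding periods of subvarieties of $(\bP^1)^n$}, Math. Res. Lett. \textbf{26} (2019), 949--971; arXiv:1712.02897.

\bibitem{Cohn} R.~M.~Cohn, \emph{Difference algebra}, Interscience, 1965.

\bibitem{Fakhruddin} N.~Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. \textbf{18} (2003), 109--122.

\bibitem{GN} D.~Ghioca and K.~D.~Nguyen, \emph{Dynamics of split polynomial maps: uniform bounds for periods and applications}, Int. Math. Res. Not. (2017), 213--231.

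\bibitem{GNY} D.~Ghioca, K.~D.~Nguyen and H.~Ye, \emph{The dynamical Manin--Mumford conjecture and the dynamical Bogomolov conjecture for endomorphisms of $(\bP^1)^n$}, Compos. Math. \textbf{154} (2018), 1441--1472.

\bibitem{Hutz} B.~Hutz, \emph{Good reduction and canonical heights of subvarieties}, Math. Res. Lett. \textbf{25} (2018), 1837--1863.

\bibitem{Katz} N.~M.~Katz, \emph{Galois properties of torsion points on abelian varieties}, Invent. Math. \textbf{62} (1981), 481--502.

\bibitem{Mazur} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem{MS} A.~Medvedev and T.~Scanlon, \emph{Invariant varieties for polynomial dynamical systems}, Ann. of Math. \textbf{179} (2014), 81--177.

\bibitem{Merel} L.~Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

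\bibitem{Milnor} J.~Milnor, \emph{On Latt\`es maps}, Dynamics on the Riemann sphere, Eur. Math. Soc., 2006, 9--43.

\bibitem{MorSil} P.~Morton and J.~H.~Silverman, \emph{Rational periodic points of rational functions}, Int. Math. Res. Not. (1994), 97--110.

\bibitem{Ono} K.~Ono, \emph{Euler's concordant forms}, Acta Arith. \textbf{78} (1996), 101--123.

\bibitem{Pak-fin} F.~Pakovich, \emph{Finiteness theorems for commuting and semiconjugate rational functions}, Conform. Geom. Dyn. \textbf{24} (2020), 202--229.

\bibitem{Pak-comm} F.~Pakovich, \emph{Commuting rational functions revisited}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 295--320.

\bibitem{Pak-inv} F.~Pakovich, \emph{Invariant curves for endomorphisms of $\bP^1\times\bP^1$}, Math. Ann. \textbf{385} (2023), 259--307.

\bibitem{Pak-periods} F.~Pakovich, \emph{Bounds on periods of curves for split rational maps}, arXiv:2611.29437.

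\bibitem{Pak-grand} F.~Pakovich, \emph{Grand orbits of endomorphisms of $(\bP^1)^d$}, arXiv:2612.18910.

\bibitem{ST} J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

\bibitem{ADS} J.~H.~Silverman, \emph{The arithmetic of dynamical systems}, Grad. Texts in Math. 241, Springer, 2007.

\bibitem{AEC} J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math. 106, Springer, 2009.

\bibitem{Zhang} Y.~Zhang, \emph{On dynamical Mordell--Lang conjecture for split map}, arXiv:2609.07419.

\bibitem{Zieve} M.~Zieve, \emph{Cycles of polynomial mappings}, Ph.D. thesis, University of California, Berkeley, 1996.

\end{thebibliography}

\end{document}
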